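\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}

\subjclass[2020]{Primary 47A15; Secondary 47B37, 46E15.}

\begin{document}
\title[Wandering subspaces of expansive shifts]{Wandering subspaces of expansive shifts and the limits of Beurling's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the spaces between the Hardy space and the Dirichlet space, the
wandering subspace of a nonzero invariant subspace generates it and
has dimension one. We find a sharp limit to each of these statements.
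We construct an analytic expansive $3$-isometry without the wandering
property, which settles the remaining case of a question of Shimorin.
We also prove that, for $1<p<\infty$ and $p\neq2$, the Dirichlet-type
space $\ell^p_\alpha$ has invariant subspaces of every index if and
only if $\alpha\le p-1$. Thus, away from the exponent $2$, the
codimension one theorem holds only when the space is an algebra.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with wandering subspaces of operators which, like
the shift on the Dirichlet space, increase the norm. Our basic
examples act on the following spaces.

\begin{defn}
Let $1<p<\infty$ and $\alpha\in\R$. The \emph{Dirichlet-type space}
$\ell^p_\alpha$ consists of the holomorphic functions
$f=\sum_{n\ge0}\hat f(n)z^n$ on the unit disc $\D$ for which
\[
\|f\|^p=\sum_{n=0}^\infty|\hat f(n)|^p(n+1)^\alpha<\infty .
\]
We write $D_\alpha=\ell^2_\alpha$.
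\end{defn}

Thus $D_{-1}$, $D_0$ and $D_1$ are the Bergman, Hardy and Dirichlet
spaces. The shift is the operator $Sf=zf$. All subspaces are closed,
and $\{U\}_T$ denotes the smallest subspace that contains a set $U$
and is invariant under an operator $T$.

\begin{defn}
Let $T$ be a bounded operator which is bounded below, and let $M$ be
a $T$-invariant subspace. The \emph{index} of $M$ is $\dim M/TM$. In
a Hilbert space, $M\ominus TM$ is the \emph{wandering subspace} of
$M$, and $M$ has the \emph{wandering property} if
$M=\{M\ominus TM\}_T$.
\end{defn}

Beurling's theorem \cite{Beu} was extended in \cite{Ric2,RS,Ale} as
follows.

\begin{thm}[Beurling, Richter, Richter--Shields, Aleman]\label{classical}
Let $0\le\alpha\le1$. Every nonzero $S$-invariant subspace of
$D_\alpha$ has the wandering property and has index one.
\end{thm}

Much is known about what happens in larger spaces. For $\alpha<0$,
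every index occurs in $D_\alpha$ \cite{ABFP}. The wandering property
survives in the Bergman space \cite{ARS}, whereas Seco \cite{Sec}
showed that it fails for $S^6$ on $D_{-16}$ and that it depends on
the choice of norm; see also \cite{GPS}. In the weighted Bergman
space $A^2_\beta$, a renorming of $D_{-1-\beta}$, it is now known to
hold for all $S^k$-invariant subspaces exactly when $\beta\le1$
\cite{Shi2,LXY,XY}. These counterexamples rely on the decay of the
norms of the monomials, and it is suggested in \cite[Section 5]{Sec}
that increasing weights may behave differently. We examine both
conclusions of Theorem \ref{classical} in that direction.

The first conclusion is a theorem about operators. An operator $T$ on
a Hilbert space $H$ is \emph{expansive} if $\|Tx\|\ge\|x\|$ for all
$x$, and \emph{analytic} if $\bigcap_nT^nH=\{0\}$. It is
\emph{$m$-concave} if
\[
\sum_{j=0}^m(-1)^{m-j}\binom mj\|T^jx\|^2\le0,\qquad x\in H,
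\]
and an \emph{$m$-isometry} if equality always holds. The shift on
$D_{m-1}$ is an analytic expansive $m$-isometry. Richter \cite{Ric2}
proved that $H=\{H\ominus TH\}_T$ for every analytic $2$-concave
operator. Shimorin \cite[p.~185]{Shi1} asked whether expansive
$m$-isometries, or expansive $m$-concave operators, always admit a
Wold-type decomposition. For analytic operators his question reads:

\begin{prob}\label{probS}
Let $T$ be analytic, expansive and $m$-isometric (or $m$-concave). Is
$H=\{H\ominus TH\}_T$?
\end{prob}

Positive answers under further hypotheses appear in
\cite{Shi1,Olo,GGR}, and counterexamples that are not expansive
appear in \cite{ACT}. The preprint \cite{CT} announced a
counterexample for $m=3$ among weighted shifts on directed trees.
However, Kujur \cite{Kuj} has since proved that every expansive
$3$-concave weighted shift on a directed tree has a Wold-type
decomposition, so that this class contains no such example. The same
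paper gives counterexamples for $m=4$. Our first result decides the
remaining case.

\begin{thm}\label{main1}
For every $\varepsilon>0$ there is an analytic $3$-isometry $T$ on a
separable Hilbert space $H$ such that
$\|x\|\le\|Tx\|\le(1+\varepsilon)\|x\|$ for all $x\in H$, and
\[
\{H\ominus TH\}_T\neq H .
\]
Hence the answer to either version of Problem \ref{probS} is
affirmative if and only if $m\le2$.
\end{thm}

The second conclusion of Theorem \ref{classical} does not depend on
the choice of an equivalent norm, and it makes sense for every $p$.

\begin{prob}\label{probI}
For which $p$ and $\alpha$ does every nonzero $S$-invariant subspace
of $\ell^p_\alpha$ have index one?
\end{prob}

This is so for $\alpha>p-1$, where the space is an algebra (see
\cite{Ric1}). For $p=2$, the results above show that the answer is
$\alpha\ge0$. Borichev \cite{Bor} constructed subspaces of arbitrary
index in a wide class of large Banach spaces. Abakumov and Borichev
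\cite{AB} did so in $\ell^p_0$ for $p>2$ and in various weighted
$\ell^p$ spaces; see also \cite{ACP} for related results on zero
sets. To our knowledge, the threshold in Problem \ref{probI} has not
been determined for any $p\neq2$ in $(1,\infty)$.

Our interest is in the range $0<\alpha\le p-1$, which corresponds to
the range $0<\alpha\le1$ in Theorem \ref{classical}. The shift is
expansive there, and the spaces are small. For $p<2$ we have
$\ell^p_\alpha\subset D_{2\alpha/p}\subset H^2$, and for $\alpha=p-1$
the functions grow at most like a power of a logarithm, as they do in
the Dirichlet space. Nevertheless, the codimension one theorem fails
in the whole range, including the endpoint.

\begin{thm}\label{main2}
Let $1<p<\infty$, $p\neq2$, and $\alpha\in\R$. The following are
equivalent:
\begin{itemize}
\item[(a)] every nonzero $S$-invariant subspace of $\ell^p_\alpha$ has
index one;
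\item[(b)] any two nonzero $S$-invariant subspaces of $\ell^p_\alpha$
have nonzero intersection;
\item[(c)] every function in $\ell^p_\alpha$ is a quotient of two
multipliers;
\item[(d)] $\ell^p_\alpha$ is closed under multiplication;
\item[(e)] $\alpha>p-1$.
\end{itemize}
If $\alpha\le p-1$, there are $S$-invariant subspaces of every index
$1,2,\dots,\infty$.
\end{thm}

The construction needs very little from the weight. Let
$\omega=\{\omega_n\}_{n\ge0}$ be a positive sequence with
\begin{equation}\label{ratio}
\lim_{n\to\infty}\omega_{n+1}/\omega_n=1,
\end{equation}
and define $\ell^p(\omega)$ by the norm
$\|f\|^p=\sum_n|\hat f(n)|^p\omega_n$. Throughout, $q=p/(p-1)$. By
H\"older's inequality and its converse, $\ell^p(\omega)$ contains an
unbounded function if and only if
\begin{equation}\label{div}
\sum_{n=0}^\infty\omega_n^{1-q}=\infty .
\end{equation}

\begin{thm}\label{general}
Let $1<p<\infty$, $p\neq2$, and let $\omega$ satisfy \eqref{ratio}
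and \eqref{div}. To each subspace $E$ of the sequence space $\ell^p$
one can assign an $S$-invariant subspace $M_E\subset\ell^p(\omega)$
so that $M_E/SM_E$ is isomorphic to $E$, and
$M_E\cap M_{E'}=\{0\}$ whenever $E\cap E'=\{0\}$.
\end{thm}

In Section \ref{sec3iso} we prove Theorem \ref{main1}. The next two
sections are independent of it. Section \ref{secsuff} reduces Theorem
\ref{general} to an approximation property, by means of the iteration
introduced by S.~Brown \cite{Bro} and developed in \cite{ABFP}. The
difficulty with an increasing weight is that a normalized functional
supported on high frequencies has large coefficients, and so it tends
to interact strongly with the functions chosen earlier in the
iteration. We therefore use only functionals modelled on point
evaluations near the circle. In Section \ref{secchoice} we show that
these suffice when $p\neq2$. The reason is Lemma \ref{key}, which is
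the main new ingredient. Section \ref{secrem} contains some closing
comments.

\section{A $3$-isometry without the wandering property}\label{sec3iso}

Our operator is graded by $\Z$, as are the shifts on rootless trees
in \cite{CT,Kuj}, but its norms do not come from a tree. Fix an
integer $N\ge1$, and put
\[
\kappa=N^{-4},\qquad \gamma_t=\max\{t,1\}^{-3/4}\quad(t\in\Z).
\]
For a finitely supported sequence $v=\{v_i\}_{i\in\Z}$ define
\[
a_t=a_t(v)=\sum_{i\le t}v_i,\qquad
b_t=b_t(v)=\sum_{i>t}\gamma_iv_i .
\]
These quantities are related by
\begin{equation}\label{ab}
b_{t-1}-b_t=\gamma_tv_t=\gamma_t(a_t-a_{t-1}).
\end{equation}
For $r\in\Z$, let $V_r$ be the space of finitely supported sequences
with $v_i=0$ for $i<r$. On $V_r$ set
\begin{equation}\label{normr}
\|v\|_r^2=\sum_{t\ge r}\gamma_t^2|a_t|^2+\kappa\sum_{t>r}(t-r)|b_t|^2 .
\end{equation}
This is finite, because $a_t$ is eventually constant, $b_t$ is
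eventually zero and $\sum_{t\ge r}\gamma_t^2<\infty$. It is an inner
product norm, since the numbers $a_t$ determine $v$. Let $H_r$ be the
completion of $V_r$, and let
\[
H=\bigoplus_{r\in\Z}H_r .
\]
On the algebraic direct sum of the spaces $V_r$, let $T$ be the
operator that sends the summand $V_r$ into the summand $V_{r-1}$ by
inclusion.

\begin{lem}\label{L21}
$T$ extends to an expansive $3$-isometry on $H$ with
$\|T\|^2\le1+19/N$.
\end{lem}

\begin{proof}
Let $v\in V_r$. For $t<r$ we have $a_t=0$ and $b_t=b_{r-1}$. Hence,
for every $n\ge0$,
\begin{equation}\label{orbit}
\|v\|_{r-n}^2=\|v\|_r^2+\kappa n\sum_{t\ge r}|b_t|^2
+\kappa\binom n2|b_{r-1}|^2 .
\end{equation}
This is a nondecreasing function of the integer $n\geq0$, given by a
polynomial of degree at most $2$. Since $T^n$ maps different summands
into different summands, it remains only to prove the bound on the
norm.

Suppose that $\|v\|_r=1$. By \eqref{normr},
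$\kappa\sum_{t\ge r+N}|b_t|^2\le1/N$, and for $s=r+N^2$ we have
$\kappa|b_s|^2\le N^{-2}$. If $r\le t<r+N$, then \eqref{ab}, the
monotonicity of $\gamma$ and the Cauchy--Schwarz inequality give
\[
|b_t|\le|b_s|+2\sum_{i=r}^s\gamma_i|a_i|\le|b_s|+2(N^2+1)^{1/2}.
\]
Thus $\kappa|b_t|^2\le2N^{-2}+8(N^2+1)N^{-4}\le18N^{-2}$ for these
$N$ values of $t$. Altogether $\kappa\sum_{t\ge r}|b_t|^2\le19/N$,
and we conclude by taking $n=1$ in \eqref{orbit}.
\end{proof}

Since $T$ is bounded below, the component of $T^nH$ in $H_r$ is
exactly the closure of $V_{r+n}$ in $H_r$.

\begin{lem}\label{L22}
$T$ is analytic.
\end{lem}

\begin{proof}
The map $v\mapsto(\{a_t\}_{t\ge r},\{b_t\}_{t>r})$ is an isometry of
$V_r$ into a weighted $\ell^2$ space, so it extends to $H_r$. Formula
\eqref{normr} then holds on all of $H_r$, and so does the equality
$b_{t-1}-b_t=\gamma_t(a_t-a_{t-1})$ for $t\ge r+2$.

Let $h\in H_r$ belong to the closure of $V_{r+n}$ for every $n$. Then
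$a_t(h)=0$ for all $t\ge r$. It follows that $b_t(h)$ is constant for
$t>r$, and this constant is zero because the second series in
\eqref{normr} converges. Hence $h=0$.
\end{proof}

\begin{lem}\label{L23}
$\{H\ominus TH\}_T\neq H$.
\end{lem}

\begin{proof}
Let $\delta_j$ be the unit sequence supported at $j$, and let
$e_j=\delta_j-\delta_{j+1}$. We have $a_t(e_r)=b_t(e_r)=0$ for all
$t>r$, while $a_r$ vanishes on $V_{r+1}$. Thus $e_r$ is orthogonal to
$V_{r+1}$ in $H_r$. As $V_r=\C e_r+V_{r+1}$, the component of
$H\ominus TH$ in $H_r$ is $\C e_r$. Consequently, the orthogonal
projection of $\{H\ominus TH\}_T$ onto $H_0$ lies in the closed span
of $\{e_j:j\ge0\}$ in $H_0$.

Consider the functional $\sigma(v)=\sum_iv_i$ on $V_0$. By \eqref{ab}
and summation by parts,
\[
\sigma(v)=a_1+\sum_{t\ge2}\frac{b_{t-1}-b_t}{\gamma_t}
=a_1+\frac{b_1}{\gamma_2}
+\sum_{t\ge2}\bigl((t+1)^{3/4}-t^{3/4}\bigr)b_t .
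\]
The modulus of the last sum is at most
\[
\sum_{t\ge2}t^{-1/4}|b_t|
\le\Bigl(\sum_{t\ge2}t^{-3/2}\Bigr)^{1/2}
\Bigl(\sum_{t\ge2}t|b_t|^2\Bigr)^{1/2}.
\]
Therefore $\sigma$ extends to a bounded functional on $H_0$. It
vanishes at every $e_j$ with $j\geq0$, and $\sigma(\delta_0)=1$. So
the vector $\delta_0\in H_0$ is not in $\{H\ominus TH\}_T$.
\end{proof}

For $N$ large, these three lemmas give the operator in Theorem
\ref{main1}. A $3$-isometry is an $m$-isometry for every $m\ge3$,
while the cases $m\le2$ of Problem \ref{probS} are covered by
Richter's theorem. This proves Theorem \ref{main1}.

\section{Sufficient conditions for subspaces of arbitrary index}\label{secsuff}

In this section $1<p<\infty$ and $\omega$ satisfies \eqref{ratio}.
Both $S$ and the backward shift $Bf=(f-f(0))/z$ are then bounded on
$X=\ell^p(\omega)$. We identify the dual space $X^*$ by means of
\[
\langle f,g\rangle=\sum_n\hat f(n)\hat g(n),\qquad
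\|g\|_*^q=\sum_n|\hat g(n)|^q\omega_n^{1-q}.
\]
The \emph{unweighted} $\ell^s$ norm of the coefficients of a
polynomial $x$ is denoted by $|x|_s$.

\begin{defn}
The \emph{correlation} of two polynomials $f$ and $g$ is the
polynomial
\[
[f,g]=\sum_{n\ge0}\langle z^nf,g\rangle z^n=\sum_{k\ge0}\hat f(k)B^kg .
\]
Equivalently, it is obtained from $f(1/z)g(z)$ by discarding the
negative powers of $z$. For a polynomial $\phi$ we put
\[
\|\phi\|_A=\inf\Bigl\{\sum_j|x_j|_p|y_j|_q:\ \phi=\sum_j[x_j,y_j]\Bigr\},
\]
where the sums are finite and $x_j,y_j$ are polynomials.
\end{defn}

This is a one-sided version of the norm of Fig\`a-Talamanca
\cite{Fig}. Notice that it does not involve $\omega$.

\begin{lem}\label{basic}
The following hold for polynomials.
\begin{itemize}
\item[(a)] $|\phi|_\infty\le\|\phi\|_A\le|\phi|_1$.
\item[(b)] $\|[f,g]\|_A\le|f|_1\|g\|_A$. Moreover, $[f,g]=0$ if $f$
is divisible by $z^d$ for some $d>\deg g$.
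\item[(c)] Let $x,y$ have degree less than $L$, and put
$\Phi(\psi)=[x,\,y\,\psi(z^L)]$. Then
\[
\Phi([u,v])=[x\,u(z^L),\,y\,v(z^L)],\qquad
\|\Phi(\psi)\|_A\le|x|_p|y|_q\|\psi\|_A .
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from H\"older's inequality and $\phi=[1,\phi]$. Since
$B[x,y]=[zx,y]$, the operator $B$ is a contraction for $\|\cdot\|_A$,
and (b) follows from $[f,g]=\sum_k\hat f(k)B^kg$.

For (c), the Laurent polynomial $u(z^{-L})v(z^L)-[u,v](z^L)$ involves
only exponents at most $-L$, and $x(1/z)y(z)$ involves only exponents
at most $L-1$. Their product has only negative powers, which proves
the identity. The inequality follows by applying the linear map $\Phi$
to a representation $\psi=\sum_j[u_j,v_j]$, because
$|x\,u_j(z^L)|_p=|x|_p|u_j|_p$ and $|y\,v_j(z^L)|_q=|y|_q|v_j|_q$.
\end{proof}

We want to produce prescribed correlations with pairs that barely
interact with anything chosen before them.

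\begin{defn}\label{defR}
Let $t,e\ge0$. A polynomial $\phi$ belongs to $\cR(t,e)$ if, for
every integer $d\ge0$ and every $\varepsilon>0$, there are
polynomials $F,G$ divisible by $z^d$ such that
\[
\|F\|^p\le t,\quad\|G\|_*^q\le t,\quad
\|\phi-[F,G]\|_A\le e+\varepsilon,\quad\|G\|_A\le\varepsilon .
\]
\end{defn}

\begin{rem}\label{succ}
We shall choose such pairs \emph{successively}. This means that at
each choice $d$ exceeds the degrees of all the polynomials already
chosen, and $\varepsilon$ is taken small in terms of them. By a
\emph{mixed term} we mean a correlation $[F,g]$ or $[f,G]$, where
$(F,G)$ is one of the pairs and $f,g$ were chosen before it. By Lemma
\ref{basic}(b),
\[
[F,g]=0,\qquad\|[f,G]\|_A\le|f|_1\varepsilon .
\]
Hence, in any finite sequence of successive choices, all mixed terms
can be made as small as we wish in the norm $\|\cdot\|_A$. Also,
different pairs have disjoint sets of frequencies, so the quantities
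$\|F\|^p$ and $\|G\|_*^q$ are additive when pairs are added. In
particular,
\begin{equation}\label{add}
\cR(t,e)+\cR(t',e')\subset\cR(t+t',e+e').
\end{equation}
\end{rem}

Our sufficient condition is that there exist $C>0$ and $0<\eta<1$
such that
\begin{equation}\label{cond}
[x,y]\in\cR\bigl(C|x|_p|y|_q,\ \eta|x|_p|y|_q\bigr)
\quad\text{for all polynomials }x,y .
\end{equation}
The first step is to remove the error.

\begin{lem}\label{noerror}
If \eqref{cond} holds, there is $C_1>0$ such that
$\phi\in\cR(C_1\|\phi\|_A,0)$ for every polynomial $\phi$.
\end{lem}

\begin{proof}
Fix $\eta<\theta<\rho<1$ and put $C_0=C\theta/\eta$. Every $\phi$ has
a representation $\phi=\sum_j[x_j,y_j]$ with
$\sum_j|x_j|_p|y_j|_q\le(\theta/\eta)\|\phi\|_A$. By \eqref{add} and
\eqref{cond},
\begin{equation}\label{onestep}
\phi\in\cR(C_0\|\phi\|_A,\theta\|\phi\|_A).
\end{equation}

Let $\phi\neq0$, $d$ and $\varepsilon$ be given, and take $n$ with
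$\rho^n\|\phi\|_A\le\varepsilon/2$. Start from $\phi_0=\phi$. For
$j=0,\dots,n-1$, apply \eqref{onestep} to $\phi_j$ to choose
successively a pair $(F_j,G_j)$ divisible by $z^d$, and set
$\phi_{j+1}=\phi_j-[F_j,G_j]$. Since $\theta<\rho$, we can arrange
that
\[
\|\phi_{j+1}\|_A\le\rho^{j+1}\|\phi\|_A,\qquad
\max\{\|F_j\|^p,\|G_j\|_*^q\}\le C_0\rho^j\|\phi\|_A .
\]
By Remark \ref{succ} we can also arrange that
$\sum_j\|G_j\|_A\le\varepsilon$ and
$\sum_{i\neq j}\|[F_i,G_j]\|_A\le\varepsilon/2$. For $F=\sum_jF_j$
and $G=\sum_jG_j$ we have
\[
\phi-[F,G]=\phi_n-\sum_{i\neq j}[F_i,G_j],
\]
which has norm at most $\varepsilon$. The lemma follows with
$C_1=C_0/(1-\rho)$.
\end{proof}

Next we solve an infinite system of equations exactly.

\begin{lem}\label{system}
If \eqref{cond} holds, there are bounded operators $J:\ell^p\to X$
and $R:X\to\ell^p$ such that
\begin{equation}\label{JR}
RJ=I,\qquad RS^kJ=0\quad(k\ge1).
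\end{equation}
\end{lem}

\begin{proof}
Choose positive numbers $\varepsilon_n\to0$, $n\ge1$, such that both
$n(C_1\varepsilon_n)^{1/p}$ and $n(C_1\varepsilon_n)^{1/q}$ are at
most $4^{-n}$. By induction on $n$ we construct polynomials
$f_{i,n},g_{i,n}$, $1\le i\le n$, with
\begin{equation}\label{stage}
\|\delta_{ij}-[f_{i,n},g_{j,n}]\|_A\le\varepsilon_n,\qquad1\le i,j\le n .
\end{equation}
Here the Kronecker symbol $\delta_{ij}$ is regarded as a constant
polynomial. For $n=0$ there is nothing to construct.

Suppose that stage $n$ is complete, and let
$\phi_{ij}=\delta_{ij}-[f_{i,n},g_{j,n}]$. Using Lemma \ref{noerror},
choose successively a pair $(F_{ij},G_{ij})$ for each $\phi_{ij}$, and
then a pair $(F_{n+1},G_{n+1})$ for the constant $1$. For $i,j\le n$
set
\[
f_{i,n+1}=f_{i,n}+\sum_{l=1}^nF_{il},\qquad
g_{j,n+1}=g_{j,n}+\sum_{l=1}^nG_{lj},
\]
and let $f_{n+1,n+1}=F_{n+1}$, $g_{n+1,n+1}=G_{n+1}$. Up to finitely
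many mixed terms, $\delta_{ij}-[f_{i,n+1},g_{j,n+1}]$ equals
$\phi_{ij}-[F_{ij},G_{ij}]$ if $i,j\le n$, equals
$1-[F_{n+1},G_{n+1}]$ if $i=j=n+1$, and is zero otherwise. By Remark
\ref{succ}, the choices can be made so that \eqref{stage} holds at
stage $n+1$.

The choice of $\varepsilon_n$ gives
$\|f_{i,n+1}-f_{i,n}\|\le4^{-n}$ and
$\|g_{i,n+1}-g_{i,n}\|_*\le4^{-n}$. Thus $f_{i,n}\to f_i$ in $X$ and
$g_{i,n}\to g_i$ in $X^*$, with
\[
\|f_i-F_i\|\le2^{-i},\qquad\|g_i-G_i\|_*\le2^{-i}.
\]
By \eqref{stage} and Lemma \ref{basic}(a),
\begin{equation}\label{biorth}
\langle f_i,g_j\rangle=\delta_{ij},\qquad
\langle z^kf_i,g_j\rangle=0\quad(k\ge1).
\end{equation}
The polynomials $F_i$ have disjoint sets of frequencies and satisfy
$\|F_i\|^p\le C_1$, and likewise for the $G_i$ in $X^*$. Hence, for
finitely supported scalar sequences $\mu$,
\[
\Bigl\|\sum_i\mu_if_i\Bigr\|\le(C_1^{1/p}+1)\|\mu\|_{\ell^p},\qquad
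\Bigl\|\sum_i\mu_ig_i\Bigr\|_*\le(C_1^{1/q}+1)\|\mu\|_{\ell^q}.
\]
The first estimate shows that $J\mu=\sum_i\mu_if_i$ is bounded. The
second shows, by duality, that $Rf=\{\langle f,g_j\rangle\}_{j\ge1}$
is bounded. Now \eqref{JR} is a restatement of \eqref{biorth}.
\end{proof}

\begin{lem}\label{conclusion}
If \eqref{cond} holds, then the subspaces $M_E=\{JE\}_S$ have the
properties stated in Theorem \ref{general}.
\end{lem}

\begin{proof}
Put $\Lambda=B(I-JR)$. If $h=\sum_{k\ge0}S^kJ\mu_k$ is a finite sum
with $\mu_k\in E$, then \eqref{JR} gives $Rh=\mu_0$ and
$\Lambda h=\sum_{k\ge1}S^{k-1}J\mu_k$. Such sums are dense in $M_E$.
By continuity, every $h\in M_E$ satisfies
\begin{equation}\label{dec}
Rh\in E,\qquad\Lambda h\in M_E,\qquad RSh=0,\qquad h=JRh+S\Lambda h .
\end{equation}
Together with $RJ=I$, this shows that $R$ maps $M_E$ onto $E$ with
kernel $SM_E$. So $M_E/SM_E$ is isomorphic to $E$.

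Suppose that $E\cap E'=\{0\}$, and let $h\in M_E\cap M_{E'}$. By
\eqref{dec}, $Rh=0$, and so $h=z\Lambda h$ with
$\Lambda h\in M_E\cap M_{E'}$. Repeating the argument, $h$ is
divisible by every power of $z$. Hence $h=0$.
\end{proof}

\section{A choice of polynomials meeting the sufficient conditions}\label{secchoice}

From now on $p\neq2$. We are going to verify \eqref{cond} for every
weight that satisfies \eqref{ratio} and \eqref{div}.

\subsection{An inequality for correlations}

Our starting point is the classical fact that subtracting the mean is
not a contraction on $L^p$ when $p\neq2$; see \cite{Fra} for the exact
norm. We include the short argument, and transfer it to the norm
$\|\cdot\|_A$ by randomizing coefficients.

\begin{lem}\label{key}
There are constants $0<c<2$ and $0<\eta<1$, depending only on $p$,
such that every polynomial $\phi$ satisfies
\[
\|\phi(0)-c\,\phi\|_A\le\eta\|\phi\|_A .
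\]
\end{lem}

\begin{proof}
Let $h$ be a random variable equal to $2$ with probability $1/3$ and
to $-1$ with probability $2/3$. Then $\E h=0$, and
\[
\frac{d}{ds}\E|h+s|^p\Big|_{s=0}=\frac p3\,(2^{p-1}-2)\neq0 .
\]
So there is a real $s$ with $\|h+s\|_{L^p}<\|h\|_{L^p}$. Put
\[
\xi=h+s,\qquad\zeta=\frac{|h|^{p-2}h}{\E|h|^p},\qquad c=-s\,\E\zeta .
\]
Since $\E(h\zeta)=1$ and $\|\zeta\|_{L^q}=1/\|h\|_{L^p}$, we have
\[
\E(\xi\zeta)=1-c,\qquad\E\xi\,\E\zeta=-c,\qquad
\eta:=\|\xi\|_{L^p}\|\zeta\|_{L^q}\in(0,1).
\]
H\"older's inequality gives $|1-c|\le\eta$, and so $0<c<2$.

Let $(\xi_k,\zeta_k)$, $k\geq0$, be independent copies of the pair
$(\xi,\zeta)$. Given polynomials $x,y$, form the random polynomials
\[
\tilde x=\sum_k\xi_k\hat x(k)z^k,\qquad
\tilde y=\sum_k\zeta_k\hat y(k)z^k .
\]
The coefficient of $z^n$ in $[\tilde x,\tilde y]$ is
$\sum_k\xi_k\zeta_{k+n}\hat x(k)\hat y(k+n)$. The expectation of
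$\xi_k\zeta_{k+n}$ is $1-c$ for $n=0$ and $-c$ for $n\ge1$. Therefore
\[
\E[\tilde x,\tilde y]=[x,y](0)-c\,[x,y].
\]
The expectation is a finite convex combination, so its norm
$\|\cdot\|_A$ is at most
\[
\E\bigl(|\tilde x|_p|\tilde y|_q\bigr)
\le\bigl(\E|\tilde x|_p^p\bigr)^{1/p}\bigl(\E|\tilde y|_q^q\bigr)^{1/q}
=\eta\,|x|_p|y|_q .
\]
The lemma follows on summing over a representation
$\phi=\sum_j[x_j,y_j]$ and taking the infimum.
\end{proof}

Thus a fixed multiple of \emph{any} polynomial $\phi$ with
$\phi(0)=\|\phi\|_A=1$ lies within distance $\eta<1$ of the constant
$1$. We apply this to averages of Fej\'er kernels.

\subsection{Proof of Theorem \ref{general}}

By Lemma \ref{conclusion}, it is enough to prove \eqref{cond}. We do
so with $C=4$ and with the constant $\eta$ of Lemma \ref{key}.

For $N\ge1$ let $\tau_N=\sum_{k=0}^{N-1}(N-k)z^k$. This is the
correlation of $1+z+\dots+z^{N-1}$ with itself, whence
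\begin{equation}\label{tau}
\|\tau_N\|_A\le N^{1/p}N^{1/q}=N .
\end{equation}

Let $x,y$ be nonzero polynomials, and let $t=|x|_p|y|_q$. Multiplying
$x$ by a positive constant and dividing $y$ by it, we may assume that
$|x|_p^p=|y|_q^q=t$. Fix an integer $L$ larger than both degrees, and
let $d$ and $\varepsilon$ be as in Definition \ref{defR}. By
\eqref{ratio} there is an integer $K\ge d$ such that
\begin{equation}\label{flat}
\omega_{Lk+j}\le2\omega_{Lk},\qquad
\omega_{Lk+j}^{1-q}\le2\omega_{Lk}^{1-q}
\qquad(k\ge K,\ 0\le j<L).
\end{equation}
For $N>K$ put
\[
\lambda_N=\Bigl(\sum_{k=K}^{N-1}(N-k)^q\omega_{Lk}^{1-q}\Bigr)^{1/q}.
\]
By \eqref{div} and \eqref{flat}, the series $\sum_k\omega_{Lk}^{1-q}$
diverges. Monotone convergence then gives
\begin{equation}\label{lambda}
\lambda_N/N\to\infty\qquad(N\to\infty).
\end{equation}
Define $u=\sum_{k=K}^{N-1}u_kz^k$ and $v=\sum_{k=K}^{N-1}v_kz^k$ by
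\[
v_k=\frac{N-k}{\lambda_N},\qquad u_k=v_k^{q-1}\omega_{Lk}^{1-q}.
\]
Since $p(q-1)=q$,
\begin{equation}\label{normal}
\sum_ku_k^p\,\omega_{Lk}=\sum_kv_k^q\,\omega_{Lk}^{1-q}=\sum_ku_kv_k=1 .
\end{equation}
Our pair is
\[
F=c^{1/p}\,x\,u(z^L),\qquad G=c^{1/q}\,y\,v(z^L).
\]
Both polynomials are divisible by $z^d$. We check the other
requirements of Definition \ref{defR}.

First, \eqref{flat} and \eqref{normal} give
\[
\|F\|^p=c\sum_{k=K}^{N-1}\sum_{j=0}^{L-1}|\hat x(j)|^pu_k^p\,\omega_{Lk+j}
\le2ct\le4t,
\]
and in the same way $\|G\|_*^q\le4t$.

Second, $B^kv=\tau_{N-k}/\lambda_N$ for $K\le k<N$. By \eqref{tau},
$\|B^kv\|_A\le v_k$, and so
\[
\|[u,v]\|_A\le\sum_ku_kv_k=1=[u,v](0).
\]
Lemma \ref{key} yields $\|1-c[u,v]\|_A\le\eta$. With $\Phi$ as in
Lemma \ref{basic}(c), we obtain
\[
\|[x,y]-[F,G]\|_A=\|\Phi(1-c[u,v])\|_A\le\eta t .
\]

Finally, $\lambda_Nv$ is obtained from $\tau_N$ by deleting $K$
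coefficients, each at most $N$. By \eqref{tau} and Lemma
\ref{basic}(a), $\|v\|_A\le(K+1)N/\lambda_N$. Lemma \ref{basic}(c),
applied with the constant $1$ in place of $x$, now gives
\[
\|G\|_A\le c^{1/q}|y|_q\,\frac{(K+1)N}{\lambda_N}.
\]
By \eqref{lambda}, this is at most $\varepsilon$ when $N$ is large.
Hence $[x,y]\in\cR(4t,\eta t)$, and Theorem \ref{general} is proved.
\qed

\subsection{Proof of Theorem \ref{main2}}

For $\omega_n=(n+1)^\alpha$, condition \eqref{div} means that
$\alpha(q-1)\le1$, that is, $\alpha\le p-1$. In this case Theorem
\ref{general} provides invariant subspaces of every index, as well as
two nonzero invariant subspaces with trivial intersection. This proves
the last assertion, and shows that each of (a) and (b) implies (e).
The other implications are standard, and we include them for
completeness.

(e)$\Rightarrow$(d). If $\alpha>p-1$, H\"older's inequality bounds
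$\sum_n|\hat f(n)|$ by a multiple of $\|f\|$. With $s=\alpha/p$ we
have $(j+k+1)^s\le2^s\bigl((j+1)^s+(k+1)^s\bigr)$. So Young's
inequality gives
\[
\|fg\|\le2^s\Bigl(\|f\|\sum_n|\hat g(n)|+\|g\|\sum_n|\hat f(n)|\Bigr)<\infty .
\]

(d)$\Rightarrow$(c) and (a). By the closed graph theorem every
function in the space is a multiplier, which gives (c). As polynomials
are dense, every invariant subspace $M$ is an ideal. If $M\neq\{0\}$,
choose $g=z^dg_0\in M$ with the least possible order $d$ at the
origin, and with $g_0(0)=1$. Then $g\notin SM$. For any
$f=z^df_0\in M$, the identity $g_0f=f_0g$ can be written as
\[
f-f_0(0)g=z\,(g\,Bf_0-f\,Bg_0)\in SM .
\]
Hence $M$ has index one.

(c)$\Rightarrow$(b). If $\varphi$ is a multiplier, then
$\varphi f\in\{f\}_S$ for every $f$. Indeed, rotations form a strongly
continuous group of isometries, so $\theta\mapsto\varphi(e^{i\theta}z)f(z)$
is continuous in norm. Averaging against Fej\'er kernels shows that
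$\varphi f$ is a limit of polynomial multiples of $f$. Thus invariant
subspaces are invariant under all multipliers. Under (c), every
nonzero invariant subspace therefore contains a nonzero multiplier.
Given two such subspaces, the product of a nonzero multiplier from
each lies in both. \qed

\section{Further remarks}\label{secrem}

\begin{itemize}
\item[(1)] The example of Section \ref{sec3iso} is built from
Dirichlet integrals. To $v\in V_r$ associate the polynomial
$P(z)=\sum_i\gamma_iv_iz^{i-r}$. Then $T$ acts as $P\mapsto zP$, and
the second sum in \eqref{normr} is the Dirichlet integral of
$(P(z)-P(1))/(z-1)$. With the square of the Hardy norm in its place,
one would get the local Dirichlet integral of \cite{RSu}. The
wandering subspace in our example is infinite dimensional, and Theorem
\ref{main1} makes no claim about operators whose range has finite
codimension.

\item[(2)] The hypothesis $p\neq2$ enters the proof of Theorem
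\ref{general} only through Lemma \ref{key}. That lemma is therefore
false for $p=2$, since otherwise we would contradict Theorem
\ref{classical}. The hypothesis \eqref{div} enters only through
\eqref{lambda}.

\item[(3)] The proof of Theorem \ref{main2} applies to every
nondecreasing weight satisfying \eqref{ratio} and
$\sup_n\omega_{2n}/\omega_n<\infty$, with (e) replaced by
$\sum_n\omega_n^{1-q}<\infty$. For these weights and $p\neq2$, all
nonzero invariant subspaces have index one exactly when all functions
in the space are bounded. We have not treated irregular weights for
which this series converges but the space is not an algebra.
\end{itemize}

\end{document}
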